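\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\lap}{\operatorname{Lap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The Price of Differential Privacy in\\ False Discovery Rate Control}
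\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing differentially private procedures for controlling the false discovery rate (FDR) add noise that grows with the number of discoveries. We determine when this cost is necessary. In every mixture model with independent features, we show that a test can be run privately on all hypotheses if and only if it is private on one hypothesis and stable on average. For constant $\eps$, the two directions match up to logarithmic factors in the privacy parameter. We then give an efficient private procedure that controls the FDR in finite samples under arbitrary dependence. For normal means, it matches the power of any procedure that knows the distribution of the effects and meets privacy and error constraints that are stricter by logarithmic factors. With $n$ individuals, $m$ hypotheses and $k$ signals, it attains the sharp minimax boundary under $(\eps,\delta)$-differential privacy, which we show to be
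\[
\sqrt{2\log(m/s)}+\sqrt{2\log(k/s)},\qquad s=\min\{k,n\eps^2\}.
\]
Thus $z$-scores of order $\sqrt{\log m}$ suffice even when there are polynomially more discoveries than individuals.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large association study tests many hypotheses on the records of the same people, and its published results can reveal who took part \cite{homer}. Differential privacy \cite{dmns} rules out such disclosures by limiting how much one record may affect the distribution of the output. A scientist who is asked to accept this constraint needs to know how many discoveries it will cost.

Dwork, Su and Zhang \cite{dsz} opened the study of this question with PrivateBHq, a private version of the Benjamini--Hochberg procedure (BHq) \cite{bh}. It selects promising hypotheses one at a time, a step known as peeling, and each selection spends part of the privacy budget. Later procedures give stronger error guarantees and retain this step \cite{xiacai,kuang}. To make $k$ discoveries from $n$ individuals, they perturb the $z$-scores by noise of order at least $\sqrt{k/(n\eps^2)}$. The noise is small if $k$ is far below $n\eps^2$. It overwhelms the data if $k$ is far above $n\eps^2$, as can happen in studies of gene expression or brain images.

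This cost has appeared hard to avoid. Fingerprinting arguments \cite{buv} show that a factor $\sqrt k$ is needed to select the $k$ largest of many means \cite{bafna,su}, and related bounds hold for sparse estimation \cite{cwz}. However, a multiple testing procedure does not have to rank or estimate the signals. It only has to separate them from the nulls. Minimax limits are available for private support recovery \cite{gucai}, including in the local model \cite{bds}, but to our knowledge the optimal power of a private FDR-controlling procedure has not been determined in the literature.

In this paper we show that the price of privacy is governed by the number of hypotheses whose status is \emph{in doubt}. A study of $n$ individuals can afford about $n\eps^2$ of these, and any number of clear discoveries.

The next two subsections state the results. Section~\ref{sec:procedure} develops our procedure and proves its privacy and FDR control. Section~\ref{sec:reduction} characterizes what private procedures can achieve in general models. Section~\ref{sec:power} combines the two to prove optimality for normal means, and Section~\ref{sec:discussion} discusses what remains open. Throughout, $m\ge2$ is the number of hypotheses and
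\begin{equation}\label{eq:standing}
0<\eps\le 1,\qquad 0<\delta\le \eps/m,\qquad L=\log(mn/\delta),\qquad b=n\eps^2 .
\end{equation}
A procedure outputs a rejection set $\cR\subset\{1,\dots,m\}$ of size $R$, containing $V$ true nulls, and $\fdr=\E[V/\max\{R,1\}]$.

\subsection{What private procedures can do}

Consider the following \emph{mixture model}. Parameters $\theta_1,\dots,\theta_m$ are drawn independently from a prior $G$. Given these, the database is an $n\times m$ array with independent entries $X_{ij}\sim P_{\theta_j}$. Rows are individuals and columns are hypotheses. Both $G$ and the family $\{P_\theta\}$ are arbitrary. The expected numbers of true and false discoveries of a procedure $\cM$ are determined by its power function
\[
\beta_{\cM}(\theta)=\frac1m\sum_{j=1}^m\P(j\in\cR\mid\theta_j=\theta).
\]
Privacy is always required on all databases, whether or not they follow the model.

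By a \emph{test} we mean a symmetric function $a$ of a single column $y=(y_1,\dots,y_n)$, whose value in $[0,1]$ is the probability of rejection. Its power function is $\beta_a(\theta)=\E_\theta a(Y)$. Let
\[
h^2(u,v)=(\sqrt u-\sqrt v)^2+(\sqrt{1-u}-\sqrt{1-v})^2
\]
be the squared Hellinger distance between two Bernoulli laws.

\begin{definition}\label{def:stable}
A test $a$ is \emph{$\gamma$-stable} if the following two conditions hold.
\begin{enumerate}
\item[(a)] Whenever $y$ and $y'$ differ in one entry, $a(y)\le e^\gamma a(y')$ and $1-a(y)\le e^\gamma(1-a(y'))$.
\item[(b)] $\E h^2(a(Y),a(Y'))\le\gamma^2/m$, where $\theta\sim G$, $Y\sim P_\theta^n$, and $Y'$ is obtained from $Y$ by redrawing the first entry from $P_\theta$.
\end{enumerate}
\end{definition}

Condition (a) says that the test is private when it is used once. The composition theorems would allow it to be used $m$ times if its privacy loss were about $\gamma/\sqrt m$ on every column. Condition (b) asks for this only in mean square. Our first theorem shows that the two conditions are necessary and sufficient.

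\begin{theorem}\label{thm:reduction}
There is a universal constant $c_0\in(0,1)$ such that the following holds in every mixture model.
\begin{enumerate}
\item[(i)] For every $(\eps,\delta)$-differentially private procedure $\cM$, there is a $4\eps$-stable test $a$ with $|\beta_a(\theta)-\beta_{\cM}(\theta)|\le\delta/\eps$ for all $\theta$. This test also satisfies
\begin{equation}\label{eq:variance}
\E\big(a(Y)-\beta_a(\theta)\big)^2\le 5n\eps^2/m .
\end{equation}
\item[(ii)] For every $\gamma$-stable test $a$ with $0<\gamma\le c_0(\eps/L)^3$, there is an $(\eps,\delta)$-differentially private procedure on $n+O(L/\eps)$ rows that simulates it. That is, its output can be coupled to agree, with probability at least $1-\delta$, with the result of applying $a$ independently to the first $n$ entries of each column.
\end{enumerate}
\end{theorem}

The overhead in sample size is additive. This matters here, because power in multiple testing can go from zero to one when $n$ changes by a factor close to one.

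The characterization is especially simple with one null law $P_0$ and one alternative $P_1$. Let $H$ be the expected number of hypotheses misclassified by the non-private Bayes rule, which rejects when the alternative has the larger posterior probability.

\begin{corollary}\label{cor:bayes}
Let $G$ put positive mass on each of $0$ and $1$, and none elsewhere.
\begin{enumerate}
\item[(i)] Every $(\eps,\delta)$-differentially private procedure satisfies
\[
|\beta_{\cM}(1)-\beta_{\cM}(0)|\le\sqrt{10n\eps^2/H}+2/m .
\]
\item[(ii)] Let $\gamma=c_0(\eps/L)^3$. If $|\log(\mathrm dP_1/\mathrm dP_0)|\le\gamma/2$ and $H\le n\gamma^2/(28\log m)$, then some $(\eps,\delta)$-differentially private procedure on $n+O(L/\eps)$ rows misclassifies at most $2H+1$ hypotheses in expectation.
\end{enumerate}
\end{corollary}

For constant $\eps$ and small effects, this is a dichotomy up to logarithmic factors. If the best non-private rule makes fewer mistakes than there are individuals, then a private procedure does almost as well. If it makes many more, then every private procedure is about as good as guessing. The second conclusion holds even when the Bayes rule finds all but a vanishing fraction of the signals.

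\subsection{An optimal procedure}

The procedure in Theorem~\ref{thm:reduction}(ii) searches over subsets of rows and needs a test suited to $G$. We next give an efficient procedure that needs no prior and no bound on the number of discoveries. It looks for a threshold that BHq would accept and that has few statistics near it. Such a threshold lies in a valley or in the tail of the histogram, so we call the procedure ValleyBHq (Algorithm~\ref{alg:valley}). It accepts any statistics of bounded sensitivity, including the multiplicatively sensitive $p$-values of \cite{dsz}.

\begin{theorem}\label{thm:valid}
ValleyBHq is $(\eps,\delta)$-differentially private. If the null $p$-values are valid, it satisfies $\fdr\le q$ under arbitrary dependence.
\end{theorem}

To study its power, let the rows be independent draws from $\mathcal N(\mu/\sqrt n,\Sigma)$, where $\Sigma$ has unit diagonal, and test $\mu_j=0$ against $\mu_j>0$. Thus $\mu_j$ is the mean of the $j$th $z$-score. We fix $q\in(0,1)$, let $m\to\infty$, and allow all other parameters to depend on $m$. The procedure is tuned as in Section~\ref{sec:power}, using only $m,n,\eps,\delta$ and $q$.

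First let $\Sigma=I$ and draw the $\mu_j$ independently from a prior that is zero with probability $1-k/m$ and otherwise follows a law $G_1$ on $(0,L]$. The power is the expected number of true discoveries divided by $k$. Write $f$ for the marginal density of a $z$-score and $\phi$ for the standard normal density. Define $t_1>0$, $t_2$ and $t_*$ by
\begin{equation}\label{eq:tstar}
m\phi(t_1)=\frac{k}{L^{3}},\qquad t_2=\inf\Big\{t\ge0: mf(t)\le \frac{b}{L^{12}}\Big\},\qquad t_*=\max\{t_1,t_2\}.
\end{equation}
The point $t_1$ reflects the FDR constraint. The point $t_2$, where the histogram first becomes thin, reflects privacy. Let $p_*$ be the probability that a non-null $z$-score exceeds $t_*$.

\begin{theorem}\label{thm:instance}
Suppose that $b\ge L^{12}$ and $L^4\le k\le m/2$, and put $\eps'=\eps/L^9$. Uniformly over $G_1$,
\begin{enumerate}
\item[(i)] ValleyBHq has power at least $p_*-o(1)$;
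\item[(ii)] every $(\eps',\eps'/m)$-differentially private procedure whose FDR under this prior is at most $L^{-4}$ has power at most $p_*+o(1)$, even if it knows the prior.
\end{enumerate}
\end{theorem}

This theorem also shows when the cost of peeling is real. If $f$ is decreasing on $[0,\infty)$, then at most $b$ statistics are expected beyond $t_2$, and only a vanishing fraction of $k\gg b$ signals can be found. If a deep enough valley separates the signals from the nulls, their number does not matter.

In the usual minimax formulation, the logarithmic slack disappears and we obtain the exact constant. Let $\Theta(k,x)$ consist of the vectors $\mu$ that have between $k/2$ and $2k$ nonzero entries, each at least $x$. The power at $\mu$ is the expected fraction of these entries that are rejected. Put
\begin{equation}\label{eq:boundary}
x_*=\sqrt{2\log(m/s)}+\sqrt{2\log(k/s)},\qquad s=\min\{k,n\eps^2\}.
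\end{equation}

\begin{theorem}\label{thm:boundary}
Suppose that $b\ge L^{12}$, $k\to\infty$, $k=o(m)$ and $\log L=o(\log(m/s))$. Fix $c\in(0,1)$.
\begin{enumerate}
\item[(i)] The power of ValleyBHq tends to one, uniformly over $\mu\in\Theta(k,(1+c)x_*)$ and over all correlation matrices $\Sigma$.
\item[(ii)] Let $\Sigma=I$. Every $(\eps,\delta)$-differentially private procedure with $\fdr\le q$ on $\Theta(k,(1-c)x_*)$ has power at most $q+o(1)$ at some point of this set.
\end{enumerate}
\end{theorem}

Power $q$ is attained without looking at the data, by rejecting everything with probability $q$. For $k\le n\eps^2$, the boundary is the non-private one, $\sqrt{2\log(m/k)}$ \cite{ac,acr}. As $n\eps^2$ falls below $k$, it moves toward $\sqrt{2\log m}+\sqrt{2\log k}$, the non-private boundary for recovering the support without any error \cite{bnst}. For example, take $k=m^{0.6}$ and $n\eps^2=m^{0.4}$. Privacy then raises the required signal by a factor of about $1.93$, while peeling adds noise of order $m^{0.1}$. The use of approximate differential privacy is essential: for $k\gg n^2$, no signal is strong enough under pure, concentrated or Gaussian differential privacy with a bounded privacy parameter (Remark~\ref{rem:cdp}).

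Several of our ingredients are known. Testing stability before releasing an answer is due to Dwork and Lei \cite{dl}, and Smith and Thakurta \cite{st} used it to release a support that can be recovered exactly. For a given threshold, it is known that privacy need only be spent on queries near that threshold \cite{bsu,cl}. The search over subsets in Theorem~\ref{thm:reduction}(ii) follows \cite{kl,ghazi}, and the privacy of posterior sampling, used in Corollary~\ref{cor:bayes}, was observed in \cite{dim}. Lemma~\ref{lem:row} is a version for approximate privacy of the chi-square contraction used in the local model \cite{act}. Our contributions are the two-sided characterization, the choice of threshold that gives exact FDR control, and the matching bounds on power.

\section{The ValleyBHq Procedure}\label{sec:procedure}

We first collect the facts about privacy that we need, and then describe the procedure.

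\subsection{Preliminaries on differential privacy}

Two databases are \emph{adjacent} if they differ in one row. Two laws $P,Q$ are \emph{$(\eps,\delta)$-close} if $P(E)\le e^\eps Q(E)+\delta$ and $Q(E)\le e^\eps P(E)+\delta$ for all events $E$. A mechanism is \emph{$(\eps,\delta)$-differentially private} if its output laws on any two adjacent databases are $(\eps,\delta)$-close. A real statistic has \emph{sensitivity} $\eta$ if it changes by at most $\eta$ between adjacent databases. Adding Laplace noise $\lap(\eta/\eps)$ to such a statistic is $(\eps,0)$-differentially private \cite{dmns}, and post-processing preserves privacy.

\begin{lemma}[AboveThreshold {\cite[Theorem 3.23]{dr}}]\label{lem:at}
Let $g_1,g_2,\dots$ have sensitivity $\lambda$. Draw $\xi\sim\lap(4\lambda/\eps)$ and $\xi_1,\xi_2,\ldots\sim\lap(8\lambda/\eps)$ independently. Reporting the first $l$ with $g_l+\xi_l\ge1+\xi$, or that there is none, is $(\eps/2,0)$-differentially private.
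\end{lemma}

The next lemma replaces the composition theorem. It concerns one pair of laws, so it can exploit the fact that most decisions on a given database are nearly certain. Its proof is in the appendix.

\begin{lemma}\label{lem:product}
Let $0<\kappa\le1$ and $0<\delta'<1$. Suppose that the laws $\mathrm{Bernoulli}(u_j)$ and $\mathrm{Bernoulli}(v_j)$ are $(\kappa,0)$-close for each $j$, and that $\sum_jh^2(u_j,v_j)\le\kappa^2$. Then the two product laws are $\big(\kappa(11+\log(1/\delta')),\delta'\big)$-close.
\end{lemma}

We randomize decisions with the logistic function $\psi(x)=1/(1+e^{-x})$, for which $\psi'=\psi(1-\psi)\le e^{-|x|}$. The functions $\log\psi$, $\log(1-\psi)$ and $\log\psi'$ are $1$-Lipschitz. The curve $(\sqrt\psi,\sqrt{1-\psi})$ has speed $\frac12\sqrt{\psi'}$, and so
\begin{equation}\label{eq:logistic}
h^2(\psi(x),\psi(x'))\le\tfrac14(x-x')^2\max\{\psi'(y): y\text{ between }x\text{ and }x'\}.
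\end{equation}

\subsection{Developing ValleyBHq}

Let $T_1,\dots,T_m$ be statistics of sensitivity $\eta$, and let $p_j=\bar F(T_j)$ for a nonincreasing function $\bar F$ with values in $(0,1]$. A null $p$-value is \emph{valid} if $\P(p_j\le u)\le u$ for all $u\ge 0$. For $p$-values that are $(\eta,\nu)$-sensitive in the sense of \cite{dsz}, truncate them below at $\nu$, let $T_j$ be minus the logarithm, and take $\bar F(t)=\min\{1,e^{-t}\}$.

Fix a finite grid $\cT$ of thresholds and a scale $\sigma>0$. Set
\begin{equation}\label{eq:parameters}
\Lambda=\log\frac{20m|\cT|}{\delta},\quad w=\sigma\Lambda,\quad \lambda=\frac\eta\sigma,\quad B=\Big(\frac{\eps}{16\lambda\Lambda}\Big)^2,\quad q_0=\frac{q}{\sum_{l=1}^m1/l}.
\end{equation}
We require $\sigma$ to be large enough that $B\ge1$.

At threshold $t$, we would like to reject hypothesis $j$ with probability $\psi((T_j-t)/\sigma)$. The privacy loss of these decisions is controlled by
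\[
W(t)=\sum_{j=1}^m\psi'\Big(\frac{T_j-t}{\sigma}\Big),
\]
a smoothed count of the statistics near $t$. For FDR control we need at least $R_t=\lceil m\bar F(t-w)/q_0\rceil$ rejections. Writing $T_{(l)}$ for the $l$th largest statistic, we combine the two requirements in the margin
\begin{equation}\label{eq:margin}
g(t)=\min\Big\{\frac{T_{(R_t)}-t-w}{\sigma},\ \log\frac{B}{W(t)}\Big\}.
\end{equation}
Thresholds with $R_t>m$ are skipped, and this does not depend on the data. Order statistics have sensitivity $\eta$ and $\log\psi'$ is $1$-Lipschitz. Hence $g(t)$ has sensitivity $\lambda$.

\begin{algorithm}[ht]
\caption{The ValleyBHq Procedure}\label{alg:valley}
\begin{algorithmic}[1]
\REQUIRE statistics $T_1,\dots,T_m$, function $\bar F$, grid $\cT$, and the parameters in \eqref{eq:parameters}
\ENSURE a rejection set
\STATE apply AboveThreshold to the margins $g(t)$, $t\in\cT$, in increasing order of $t$
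\STATE if no threshold is reported, return $\emptyset$; otherwise call it $\hat t$
\STATE if $g(\hat t)<0$, return $\emptyset$
\STATE reject every $j$ with $T_j\ge\hat t+w$, and accept every $j$ with $T_j\le\hat t-w$
\STATE reject each remaining $j$ independently with probability $\psi((T_j-\hat t)/\sigma)$
\end{algorithmic}
\end{algorithm}

The running time is $O(m\log m+m|\cT|)$. Steps 3 and 4 rarely change the output, and their effect on privacy is absorbed in $\delta$. They serve to make the error guarantee exact. The following statement, which holds for every database, is all that we will use about power.

\begin{proposition}\label{prop:power}
With probability at least $1-\delta/10$, Step 3 does not return $\emptyset$, and $\cR\supset\{j:T_j\ge t+w\}$ for every $t\in\cT$ such that
\begin{equation}\label{eq:valley}
W(t)\le e^{-2}B\qquad\text{and}\qquad\#\{j:T_j\ge t+w+2\sigma\}\ge R_t .
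\end{equation}
\end{proposition}

\begin{proof}
Each noise variable in Step 1 exceeds $1/2$ in absolute value with probability at most $e^{-\eps/(16\lambda)}\le e^{-\Lambda}$. There are at most $2|\cT|$ of them, so with probability at least $1-\delta/10$ none does. In that case a reported threshold has $g(\hat t)\ge0$, and the search stops no later than any $t$ with $g(t)\ge2$. Condition \eqref{eq:valley} says that $g(t)\ge2$.
\end{proof}

\subsection{Preserving privacy and controlling the FDR}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Put $\delta'=\delta/10$. Let $Q_{D,t}$ be the law of the set that contains each $j$ independently with probability $\psi((T_j(D)-t)/\sigma)$. Let $\cM^\circ$ perform Steps 1 and 2 and then sample from $Q_{D,\hat t}$. Step 3 matters with probability at most $\delta'$, and Step 4 with probability at most $me^{-\Lambda}\le\delta'$. So on every database, ValleyBHq is within $2\delta'$ of $\cM^\circ$ in total variation.

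Let $D,D'$ be adjacent, and suppose that $g(t)\ge0$ on $D$. Since $\lambda\le1$, inequality \eqref{eq:logistic} gives
\[
\sum_jh^2\Big(\psi\Big(\frac{T_j(D)-t}{\sigma}\Big),\psi\Big(\frac{T_j(D')-t}{\sigma}\Big)\Big)\le\frac{\lambda^2e^\lambda}{4}W(t)\le\lambda^2B .
\]
Each pair of Bernoulli laws is $(\lambda,0)$-close. Apply Lemma~\ref{lem:product} with $\kappa=\lambda\sqrt B=\eps/(16\Lambda)$. As $11+\log(1/\delta')\le5\Lambda$, the laws $Q_{D,t}$ and $Q_{D',t}$ are $(\eps/2,\delta')$-close. Step 1 is $(\eps/2,0)$-differentially private, and it reports a threshold with negative margin with probability at most $\delta'$. Summing over its outcomes yields
\[
\P(\cM^\circ(D)\in E)\le e^\eps\P(\cM^\circ(D')\in E)+2\delta'.
\]
Therefore ValleyBHq satisfies the same inequality with the additive term $(4+2e^\eps)\delta'\le\delta$.

We turn to the FDR. If $\cR$ is nonempty then $g(\hat t)\ge0$, so Step 4 makes at least $R_{\hat t}$ rejections. Every rejected $p$-value is thus at most $\bar F(\hat t-w)\le q_0R/m$. The rest is the argument of \cite{by,br}. A rejected null $j$ has $R\ge\lceil mp_j/q_0\rceil$, so its contribution to the FDR is at most
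\[
\E\frac{\mathbf 1\{p_j\le q_0\}}{\lceil mp_j/q_0\rceil}\le\frac{q_0}m\sum_{l=1}^m\frac1l=\frac qm .
\]
Here we used that the integrand is nonincreasing in $p_j$. Summing over the nulls completes the proof.
\end{proof}

In the terminology of \cite{dsz}, ValleyBHq is compliant with the cutoffs $q_0j/m$ with probability one. The bounds of that paper for independent nulls therefore apply if the procedure is run with $q_0=q$.

\section{Reducing Many Hypotheses to One}\label{sec:reduction}

This section proves Theorem~\ref{thm:reduction}. Corollary~\ref{cor:bayes} is derived in the appendix.

\subsection{From a private procedure to a stable test}

Privacy bounds the influence of a whole row. When the entries of the row are independent, this bound has to be shared among the columns. Put $\omega=\delta/\eps$.

\begin{lemma}\label{lem:row}
Let $x=(x_1,\dots,x_m)$ have independent coordinates. Given $x$, let $\cR$ have law $Q_x$, where any two of the laws $Q_x$ are $(\eps,\delta)$-close. Put $A_j(x_j)=\P(j\in\cR\mid x_j)$ and $\bar A_j=\P(j\in\cR)$. Then
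\[
\sum_{j=1}^m\frac{\var A_j(x_j)}{\bar A_j(1-\bar A_j)+\omega}\le5\eps^2 .
\]
\end{lemma}

\begin{proof}
The mixture $\bar Q=\E Q_x$ is $(\eps,\delta)$-close to every $Q_x$. For each possible output $S$, let $r(x,S)$ be the ratio $Q_x(S)/\bar Q(S)$ clipped to $[e^{-\eps},e^\eps]$, with $r(x,S)=1$ if $\bar Q(S)=0$. The positive and negative parts of the signed measure $Q_x-r(x,\cdot)\bar Q$ each have mass at most $\delta$. With $\chi_j(S)=\mathbf 1\{j\in S\}-\bar A_j$, it follows that
\[
\P(j\in\cR\mid x)-\bar A_j=\sum_S\chi_j(S)\,r(x,S)\,\bar Q(S)+e_j(x),\qquad|e_j(x)|\le\delta .
\]
Let $\Pi_jF=\E[F\mid x_j]-\E F$. By independence, the $\Pi_j$ are projections onto mutually orthogonal subspaces of centered functions. Apply $\Pi_j$ to the last display. The Cauchy--Schwarz inequality in $S$ gives
\[
\sqrt{\var A_j}\le\sqrt{\bar A_j(1-\bar A_j)}\;\tau_j+\delta,\qquad\text{where }\tau_j^2=\sum_S\bar Q(S)\,\E\big(\Pi_jr(\cdot,S)\big)^2 .
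\]
By orthogonality, $\sum_j\tau_j^2\le\sum_S\bar Q(S)\var r(x,S)\le\sinh^2\eps$. By Minkowski's inequality, the sum in the lemma is at most $(\sinh\eps+\delta\sqrt{m/\omega})^2$. Finally, $\sinh\eps\le1.18\eps$ and $\delta\sqrt{m/\omega}=\sqrt{m\delta\eps}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(i)]
Let $a_j(y)$ be the probability that $\cM$ rejects $j$ when column $j$ equals $y$ and the other columns are drawn from the model. For $u\in[0,1]$, write $u^+=(u+\omega)/(1+2\omega)$, so that $|u^+-u|\le\omega$. Define $a(y)$ as the average of $a_j^+$ over all $j$ and all reorderings of $y$. Then $|\beta_a-\beta_{\cM}|\le\omega$.

If $y,y'$ differ in one entry, privacy gives
\[
a_j(y)+\omega\le e^\eps a_j(y')+\delta+\omega\le e^\eps(a_j(y')+\omega),
\]
and the same holds for $1-a_j$. So condition (a) holds with parameter $\eps$.

For condition (b), fix a row $i$. Conditionally on all parameters and all other rows, Lemma~\ref{lem:row} applies to row $i$. The squared Hellinger distance is at most the chi-square divergence, so
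\[
h^2(u^+,v^+)\le\frac{(u-v)^2}{(v+\omega)(1-v+\omega)}\le\frac{(u-v)^2}{v(1-v)+\omega}.
\]
Let $X'_{ij}$ be a fresh draw from $P_{\theta_j}$. Since $h$ is a Euclidean distance, and $X_{ij},X'_{ij}$ are conditionally independent with the same law,
\[
\sum_j\E h^2\big(A_j^+(X_{ij}),A_j^+(X'_{ij})\big)\le2\sum_j\E h^2\big(A_j^+(X_{ij}),\bar A_j^+\big)\le10\eps^2 .
\]
The function $a_j^+$ is obtained from $A_j^+$ by averaging over the parameters and entries of the other columns, which are independent of column $j$. Joint convexity of $h^2$ now gives $\sum_j\E h^2(a_j^+(Y),a_j^+(Y^{(i)}))\le10\eps^2$, where $Y^{(i)}$ is $Y$ with entry $i$ redrawn. Averaging over $j$ and over reorderings, and using convexity again, we obtain
\[
\E h^2(a(Y),a(Y'))\le10\eps^2/m .
\]
Hence $a$ is $4\eps$-stable. Lastly, $(u-v)^2\le h^2(u,v)$. The Efron--Stein inequality, applied conditionally on $\theta$, bounds the left side of \eqref{eq:variance} by $\frac n2\E(a(Y)-a(Y'))^2\le5n\eps^2/m$.
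\end{proof}

\subsection{From a stable test to a private procedure}

The total influence of a row is a sum of $m$ small independent terms. It is therefore so well concentrated that it stays small after any deletion of a few rows. This property can be checked privately.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(ii)]
Set
\[
r=\Big\lceil\frac4\eps\log\frac1\delta\Big\rceil,\qquad N=n+2r+1,\qquad\rho=\gamma^2\Big((2r+3)\log N+\log\frac{12}\delta\Big).
\]
Let $X$ have $N$ rows. For a set $I$ of $n$ rows, write $a_j(I)$ for the value of $a$ on the entries of column $j$ in these rows. Call a set $J$ of rows \emph{good} if
\begin{equation}\label{eq:good}
\sum_jh^2(a_j(I),a_j(I'))\le\rho
\end{equation}
for all $n$-element subsets $I,I'$ of $J$ that differ by one swap. Subsets of good sets are good, and so is every set of $n$ rows. It follows that $d(X)=N-\max\{|J|:J\text{ good}\}$ has sensitivity one.

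The procedure returns $\emptyset$ if $d(X)+\lap(2/\eps)>r/2$. Otherwise it picks a largest good set $J$, lets $I$ be its first $n$ rows, and rejects each $j$ independently with probability $a_j(I)$.

\emph{Privacy.} Let $X,X'$ differ in row $i$. If one of $d(X),d(X')$ exceeds $r$, then both are at least $r$. Both outputs are then empty with probability at least $1-\frac12e^{-\eps r/4}\ge1-\delta/2$, and their laws are $(0,\delta)$-close.

Otherwise the chosen good sets $J,J'$ each omit at most $r$ rows. So they share a set $I_0$ of $n$ rows that excludes $i$, and the two databases agree on $I_0$. Each of the two selected $n$-element sets can be turned into $I_0$ by at most $2r+1$ swaps within its own good set. Put $\kappa=(4r+2)\sqrt\rho$. By \eqref{eq:good} and the triangle inequality, the two vectors of rejection probabilities satisfy $\sum_jh^2\le\kappa^2$. By condition (a) and $\gamma\le\sqrt\rho$, each pair of Bernoulli laws is $(\kappa,0)$-close.

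We have $r=O(L/\eps)$ and $\log N=O(L)$. Thus
\[
\kappa\big(11+\log(1/\delta)\big)=O\big(\gamma L^3/\eps^{3/2}\big),
\]
which is at most $\eps/2$ if $c_0$ is small. By Lemma~\ref{lem:product}, the two product laws are $(\eps/2,\delta)$-close. The check on $d(X)$ costs a further $\eps/2$.

\emph{Accuracy.} For fixed $I,I'$, the left side of \eqref{eq:good} is a sum of independent terms. Each lies in $[0,\gamma^2]$ by condition (a), and their total mean is at most $\gamma^2$ by condition (b). Using $e^u\le1+(e-1)u$ on $[0,1]$, we get
\[
\E\exp\Big(\gamma^{-2}\sum_jh^2(a_j(I),a_j(I'))\Big)\le e^{e-1}<6 .
\]
There are at most $N^{2r+3}$ pairs $I,I'$. By Markov's inequality and a union bound, the set of all rows is good with probability at least $1-\delta/2$. On that event, the check fails with probability at most $\delta/2$, and otherwise the procedure uses the first $n$ rows.
\end{proof}

\section{Power of ValleyBHq}\label{sec:power}

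We return to the normal means model. Clip every entry to $[-x_0,x_0]$, where $x_0=1+2\sqrt{\log(mn)}$, and let $T_j$ be the sum of column $j$ divided by $\sqrt n$. Its sensitivity is $\eta=2x_0/\sqrt n$. Clipping a centered normal variable keeps it symmetric and reduces its absolute value, so a null statistic satisfies $\E e^{uT_j}\le e^{u^2/2}$. Hence $\bar F(t)=\exp(-\max\{t,0\}^2/2)$ gives valid $p$-values.

We take $\sigma=L^{-2}$ and let $\cT$ consist of the multiples of $1/L$ in $[0,3L]$. For large $m$,
\begin{equation}\label{eq:tuning}
\Lambda\le2L,\qquad w\le2/L,\qquad B\ge b/L^8\ge L^4,\qquad q_0\ge q/(2L).
\end{equation}
With probability at least $1-2/(mn)$, every entry is within $x_0-1$ of its mean. We call this event $\mathcal C$. All inequalities below are for $m$ sufficiently large.

When the means are drawn from a prior, the number $K$ of non-nulls is binomial with mean $k\to\infty$. Then $K/k\to1$ in $L^2$, so an event of probability $p$ contributes at most $p+o(1)$ to the power.

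\subsection{Optimality for every distribution of effects}

In the setting of Theorem~\ref{thm:instance}, we have $t_1\to\infty$ and $t_1\le\sqrt{2L}$. Also $t_2\le2L$, because $mf(2L)\le m\phi(L)\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:instance}(i)]
We first show that
\begin{equation}\label{eq:thin}
mf(t_*)\le2b/L^9 .
\end{equation}
This is clear if $t_*=t_2$. If $t_1>t_2$, then $k/(2L^3)\le\frac m2\phi(t_2)\le mf(t_2)\le b/L^{12}$. Hence $mf(t_1)\le k/L^3+k\phi(0)\le k\le2b/L^9$.

Let $t$ be a grid point in $[t_*,t_*+1/L]$. On $\mathcal C$ nothing is clipped, since $\mu_j/\sqrt n\le1$, so we may compute with the unclipped $z$-scores. As $|t_*-\mu_j|\le2L$, we have $f(t_*+x)\le f(t_*)e^{2L|x|}$ for all $x$. Therefore
\[
\E W(t)\le mf(t_*)\,e^2\int e^{-(L^2-2L)|x|}\dd x\le 2b/L^9=o(B).
\]
By Markov's inequality, the first condition in \eqref{eq:valley} holds with probability tending to one.

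Let $p$ be the probability that a non-null $z$-score exceeds $t+w+2\sigma$. Its density is at most one, so $p=p_*-o(1)$. If $p\le1/L$, there is nothing to prove. Otherwise the number of non-null $z$-scores above this level is binomial with mean at least $k/L\to\infty$. Meanwhile $\bar F(t-w)\le e^{t_1w}e^{-t_1^2/2}\le3\phi(t_1)$, and so
\[
R_t\le1+\frac{6k}{qL^2}=o(k/L).
\]
The second condition in \eqref{eq:valley} thus also holds with probability tending to one. By Proposition~\ref{prop:power}, the power is at least $p-o(1)$.
\end{proof}

For the converse, we use \eqref{eq:variance} to show that the rejection probability is nearly constant on any interval where the histogram is thick. It is small among the nulls, so it stays small up to $t_2$.

\begin{proof}[Proof of Theorem~\ref{thm:instance}(ii)]
Replace the output by $\emptyset$ whenever $R>4k$. This preserves privacy. If $R>4k$ and $K\le2k$, then $V/R>1/2$. Hence $\P(R>4k)\le2L^{-4}+o(1)$, and the power changes by $o(1)$. The new procedure has $\E V\le4kL^{-4}$.

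Apply Theorem~\ref{thm:reduction}(i) to it, and replace the resulting test by its conditional expectation given the sufficient statistic $Z\sim\mathcal N(\mu,1)$. Here $\mu$ denotes a single draw from the prior. We obtain a function $a(z)$ with power function $\beta$, whose power differs from the original one by $o(1)$, such that
\begin{equation}\label{eq:constraints}
\alpha:=\beta(0)\le\frac{8k}{mL^4}+\frac1m\le\frac{9k}{mL^4},\qquad\E\big(a(Z)-\beta(\mu)\big)^2\le\frac{5b}{mL^{18}} .
\end{equation}
It suffices to prove that $\int_{-\infty}^{t_*}a(z)\phi(z-\mu)\dd z\to0$ uniformly in $\mu\ge0$.

The ratio $\phi(z-\mu)/\phi(z)$ is nondecreasing in $z$, so it is at most $1/\phi(t_1)$ for $z\le t_1$. The part of the integral below $t_1$ is therefore at most $\alpha/\phi(t_1)\le9/L$.

It remains to treat the case $t_2>t_1$, where it is enough to show that $\int_Ia\to0$ for $I=[-1,t_2]$. Put $f_0=b/(mL^{12})$. We have $f\ge f_0$ on $[0,t_2]$, and in particular $f_0\le\phi(0)$. On $[-1,0]$ we have $f\ge\phi(1)/2\ge\phi(0)/4$. So $f\ge f_0/4$ on $I$.

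Let $\bar\beta(z)$ and $v(z)$ be the mean and variance of $\beta(\mu)$ given $Z=z$. The second bound in \eqref{eq:constraints} gives
\[
\int_I\big[(a-\bar\beta)^2+v\big]\dd z\le\frac4{f_0}\cdot\frac{5b}{mL^{18}}=\frac{20}{L^6}.
\]
Since $|I|\le3L$, both $\int_I|a-\bar\beta|$ and $\int_I\sqrt v$ are at most $\zeta=8L^{-5/2}$. Differentiating the posterior in $z$ shows that
\[
|\bar\beta'(z)|=\big|\operatorname{Cov}(\beta(\mu),\mu\mid Z=z)\big|\le L\sqrt{v(z)} .
\]
So $\bar\beta$ varies by at most $L\zeta$ on $I$. Also $\int_{-1}^0a\le\alpha/\phi(1)\le5\alpha$, so $\bar\beta\le5\alpha+\zeta$ somewhere in $[-1,0]$. We conclude that
\[
\int_Ia\le3L\big(5\alpha+\zeta+L\zeta\big)+\zeta=O(L^{-1/2}).\qedhere
\]
\end{proof}

\subsection{The sharp boundary}

Write $u=\sqrt{2\log(m/s)}$ and $v=\sqrt{2\log(k/s)}$, so that $x_*=u+v$ and $u\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
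Put $x=(1+c)x_*$ and $\zeta=e^{-c^2u^2/32}$. The assumption $\log L=o(u^2)$ implies that $L^C\zeta\to0$ for every constant $C$. Let $t$ be the smallest grid point that is at least $(1+c/3)u$. A null statistic exceeds $t-w$ with probability at most
\[
\bar F(t-w)\le e^{-(1+c/4)^2u^2/2}\le s\zeta/m .
\]
Clipping is monotone and $x/\sqrt n\le1$. So on $\mathcal C$, each non-null statistic is at least $x+\xi_j$, where $\xi_j$ is standard normal. Moreover $x-t-w-2\sigma\ge v+cu/4$, and hence
\[
\P(x+\xi_j<t+w+2\sigma)\le e^{-(v+cu/4)^2/2}\le s\zeta/k .
\]
Let $M$ count the nulls above $t-w$ and the non-nulls below $t+w+2\sigma$. Whatever $\Sigma$ is, we have $\E[M;\mathcal C]\le3s\zeta$, which is both $o(B)$ and $o(k)$.

Now $W(t)\le M+me^{-\Lambda}\le M+1$. At least $k/2-M$ statistics reach $t+w+2\sigma$, while $R_t\le1+2Ls\zeta/q=o(k)$. By Markov's inequality, \eqref{eq:valley} holds with probability tending to one. Proposition~\ref{prop:power} then shows that, with probability tending to one, at most $M$ non-nulls are missed.
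\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
Put $x=(1-c)x_*$. Let the $\mu_j$ be independent, equal to $x$ with probability $k/m$ and to zero otherwise. Then $\mu\in\Theta(k,x)$ with probability tending to one. So the FDR under this prior is at most $q+o(1)$, and it suffices to bound the power under the prior by $q+o(1)$.

Fix $A>2$. If $R>Ak$ and $K\le2k$, then $V/R\ge1-2/A$. Hence
\[
\P(R>Ak)\le\frac q{1-2/A}+o(1).
\]
Replace the output by $\emptyset$ when $R>Ak$, and let $\beta$ be the power function of the resulting private procedure. Then $\beta(0)\le2Ak/m\to0$. We claim that $\beta(x)\to0$. The theorem follows from this claim by letting $A\to\infty$. By passing to subsequences, we may assume that one of the following two cases holds for all $m$.

\emph{Case 1: $v\le cu/4$.} Since $2\log(m/k)=u^2-v^2$,
\[
\frac{x}{\sqrt{2\log(m/k)}}=(1-c)\sqrt{\frac{u+v}{u-v}}\le\frac{1-c}{1-c/4}<1 .
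\]
The columns are independent, so $\beta$ is the power function of a test based on one column. Let $\Phi$ be the standard normal distribution function. The Neyman--Pearson lemma gives $\beta(x)\le\Phi(x+\Phi^{-1}(2Ak/m))$. This tends to zero, because $\Phi^{-1}(2Ak/m)=-(1+o(1))\sqrt{2\log(m/k)}$.

\emph{Case 2: $v>cu/4$.} Now $s=b$ and $v\to\infty$. The expected number of mistakes of the Bayes rule is
\[
H=\int\min\{(m-k)\phi(z),\,k\phi(z-x)\}\dd z .
\]
Restrict the integral to $(1-c)u\le z\le(1-c)u+1$. Using $m=be^{u^2/2}$ and $k=be^{v^2/2}$, we find
\[
\frac Hb\ge\frac12\min_{y\in\{u,v\}}e^{y^2/2}\,\phi\big((1-c)y+1\big)\to\infty .
\]
By Corollary~\ref{cor:bayes}(i), $\beta(x)-\beta(0)\to0$.
\end{proof}

\begin{remark}\label{rem:cdp}
Under $\rho$-zero-concentrated differential privacy, the mutual information between the database and the output is at most $\rho n^2$ \cite{bs}. Take the prior and the truncated procedure of the last proof, with any $x>0$. Independence of the $\mu_j$, Pinsker's inequality and Jensen's inequality give
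\[
\rho n^2\ge\sum_jI\big(\mu_j;\mathbf 1\{j\in\cR\}\big)\ge2k\big(\beta(x)-\E R/m\big)^2 .
\]
So if $k\to\infty$, $k=o(m)$ and $\rho n^2=o(k)$, the worst-case power is at most $q+o(1)$ at every signal strength. Pure and Gaussian differential privacy imply concentrated differential privacy, and are covered as well. Theorem~\ref{thm:boundary}(i) has no such restriction on $k$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Privacy limits how many decisions can depend on sampling noise, and inequality \eqref{eq:variance} puts this number at $O(n\eps^2)$. Theorem~\ref{thm:reduction} shows that average stability, together with the privacy of a single test, is essentially the only obstruction to private multiple testing. For normal means, one efficient procedure reaches the resulting limit while controlling the FDR under any dependence.

The results have three limitations. First, although the constant in Theorem~\ref{thm:boundary} is exact, the convergence is slow, and the powers of $L$ in Theorem~\ref{thm:instance} are large. We make no claim about performance at present sample sizes. Second, Theorem~\ref{thm:reduction}(ii) loses a power of $\eps$ and does not run in polynomial time. The general characterization is therefore tight up to logarithms only when $1/\eps$ is at most a power of $L$. Theorems~\ref{thm:instance} and~\ref{thm:boundary} do allow polynomially small $\eps$.

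Third, the lower bounds assume independent columns. Theorem~\ref{thm:boundary} shows that independence is least favorable to first order, but a particular correlation structure may make the problem easier. Many doubtful hypotheses in one tightly linked block should cost little more than a single one. It would be interesting to find the corresponding version of Theorem~\ref{thm:instance} when the correlations are unknown.

{\small
\begin{thebibliography}{99}
\bibitem{acr} K.~Abraham, I.~Castillo, and E.~Roquain. Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.}, 2024.
\bibitem{act} J.~Acharya, C.~Canonne, and H.~Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. \emph{IEEE Trans. Inform. Theory}, 2020.
\bibitem{ac} E.~Arias-Castro and S.~Chen. Distribution-free multiple testing. \emph{Electron. J. Stat.}, 2017.
\bibitem{bafna} M.~Bafna and J.~Ullman. The price of selection in differential privacy. In \emph{COLT}, 2017.
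\bibitem{bh} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 1995.
\bibitem{by} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 2001.
\bibitem{br} G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2008.
\bibitem{bs} M.~Bun and T.~Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.
\bibitem{bsu} M.~Bun, T.~Steinke, and J.~Ullman. Make up your mind: The price of online queries in differential privacy. In \emph{SODA}, 2017.
\bibitem{buv} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{SIAM J. Comput.}, 2018.
\bibitem{bds} C.~Butucea, A.~Dubois, and A.~Saumard. Phase transitions for support recovery under local differential privacy. arXiv:2011.14881, 2020.
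\bibitem{bnst} C.~Butucea, M.~Ndaoud, N.~Stepanova, and A.~Tsybakov. Variable selection with Hamming loss. \emph{Ann. Statist.}, 2018.
\bibitem{cwz} T.~T. Cai, Y.~Wang, and L.~Zhang. The cost of privacy: Optimal rates of convergence for parameter estimation with differential privacy. \emph{Ann. Statist.}, 2021.
\bibitem{cl} E.~Cohen and X.~Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044, 2023.
\bibitem{dim} C.~Dimitrakakis, B.~Nelson, A.~Mitrokotsa, and B.~Rubinstein. Robust and private Bayesian inference. In \emph{ALT}, 2014.
\bibitem{dl} C.~Dwork and J.~Lei. Differential privacy and robust statistics. In \emph{STOC}, 2009.
\bibitem{dmns} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem{dr} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 2014.
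\bibitem{dsz} C.~Dwork, W.~J. Su, and L.~Zhang. Differentially private false discovery rate control. arXiv:1807.04209, 2018.
\bibitem{ghazi} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, R.~Meka, and C.~Zhang. User-level differential privacy with few examples per user. arXiv:2309.12500, 2023.
\bibitem{gucai} J.~Gu and T.~T. Cai. Learning sparse support under differential privacy: Adaptive algorithms and minimax limits. arXiv:2610.05867, 2026.
\bibitem{homer} N.~Homer et al. Resolving individuals contributing trace amounts of DNA to highly complex mixtures using high-density SNP genotyping microarrays. \emph{PLoS Genet.}, 2008.
\bibitem{kl} N.~Kohli and P.~Laskowski. Differential privacy for black-box statistical analyses. \emph{Proc. Priv. Enhancing Technol.}, 2023.
\bibitem{kuang} Q.~Kuang, B.~Gang, and Y.~Xia. Gaussian differentially private $e$-values: Construction, threshold calibration, and multiple testing. arXiv:2605.29388, 2026.
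\bibitem{st} A.~Smith and A.~Thakurta. Differentially private feature selection via stability arguments, and the robustness of the Lasso. In \emph{COLT}, 2013.
\bibitem{su} T.~Steinke and J.~Ullman. Tight lower bounds for differentially private selection. In \emph{FOCS}, 2017.
\bibitem{xiacai} X.~Xia and Z.~Cai. Adaptive false discovery rate control with privacy guarantee. \emph{J. Mach. Learn. Res.}, 2023.
\end{thebibliography}
}

\appendix
\section{Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
Let $\pi(Y)=\P(\theta=1\mid Y)$. Then $H=m\E\min\{\pi,1-\pi\}$, and so
\begin{equation}\label{eq:mmse}
H/2\le m\E[\pi(1-\pi)]\le H .
\end{equation}

(i) Let $a$ be the test of Theorem~\ref{thm:reduction}(i). No function of $Y$ predicts $\beta_a(\theta)$ better in mean square than its posterior mean. Hence
\[
\frac{5n\eps^2}m\ge\E\var(\beta_a(\theta)\mid Y)=\big(\beta_a(1)-\beta_a(0)\big)^2\,\E[\pi(1-\pi)].
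\]
Now use \eqref{eq:mmse} and $|\beta_a-\beta_{\cM}|\le1/m$.

(ii) We show that the test $a=\pi$ is $\gamma$-stable. Write $\ell=\log(\mathrm dP_1/\mathrm dP_0)$. Then $\pi(Y)=\psi(U+\ell(Y_1))$, where $U$ is the prior log-odds plus $\sum_{i\ge2}\ell(Y_i)$. Condition (a) follows from $|\ell|\le\gamma/2$.

Put $\tau^2=\max_\theta\E_\theta\ell(Y_1)^2$. By \eqref{eq:logistic},
\[
h^2(\pi(Y),\pi(Y'))\le\tfrac14e^{\gamma/2}\psi'(U)\,\big(\ell(Y_1)-\ell(Y_1')\big)^2 .
\]
Given $\theta$, the variable $U$ is independent of $(Y_1,Y_1')$. Also $\psi'(U)\le e^{\gamma/2}\pi(Y)(1-\pi(Y))$. With \eqref{eq:mmse} and $\gamma\le1$, this gives
\[
m\E h^2(\pi(Y),\pi(Y'))\le\tfrac12e^\gamma\tau^2H\le2\tau^2H .
\]
If $H\le1$, the right side is at most $\gamma^2$, because $\tau\le\gamma/2$.

Suppose that $H>1$, and let $d^2=\int(\sqrt{\mathrm dP_0}-\sqrt{\mathrm dP_1})^2$. Bounding a minimum by a geometric mean gives $H\le m(1-d^2/2)^n$, so $d^2\le2(\log m)/n$. Since $|\ell|\le1/2$, we have $(e^{\pm\ell/2}-1)^2\ge\ell^2/7$, and so $\tau^2\le7d^2$. Therefore $2\tau^2H\le28H(\log m)/n\le\gamma^2$. This proves condition (b).

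Applied to all columns, the test $\pi$ makes $2m\E[\pi(1-\pi)]\le2H$ mistakes in expectation. The procedure of Theorem~\ref{thm:reduction}(ii) makes at most $m\delta\le1$ more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $P_j,Q_j$ be the two Bernoulli laws, let $\varrho=\mathrm dP_j/\mathrm dQ_j\in[e^{-\kappa},e^\kappa]$, and put $t=1/\kappa\ge1$. Taylor's theorem at $\varrho=1$ gives
\[
\varrho^{t+1}\le1+(t+1)(\varrho-1)+t^2e^{\kappa(t-1)}(\varrho-1)^2 .
\]
Moreover $(\varrho-1)^2\le4e^\kappa(\sqrt\varrho-1)^2$. Taking expectations under $Q_j$, we get
\[
\E_{P_j}\varrho^t\le1+4e\,t^2h^2(u_j,v_j).
\]
For the product laws $P$ and $Q$, it follows that $\E_P(\mathrm dP/\mathrm dQ)^t\le e^{4e}\le e^{11}$. By Markov's inequality, $\log(\mathrm dP/\mathrm dQ)$ exceeds $\kappa(11+\log(1/\delta'))$ with $P$-probability at most $\delta'$. This gives one of the two inequalities in the definition of closeness, and the other follows by symmetry.
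\end{proof}

\end{document}
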